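\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the asymptotics for slowly converging evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Hung on the rate and direction of slowly converging solutions to analytic elliptic and parabolic evolution equations, including the necessity of the Adams-Simon non-negativity condition. One compactness argument, applied to the solution and to its time derivative, reduces both types of equation to a perturbed gradient flow in finite dimensions. No first order system, Merle-Zaag lemma or iteration of decay estimates is needed.
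\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces and harmonic maps near an isolated singularity, and many geometric flows near a stationary point, are described by equations of the form
\begin{equation}\label{equ:elliptic}
u''-mu'+\M(u)=N_1(u)
\end{equation}
or
\begin{equation}\label{equ:parabolic}
u'-\M(u)=N_2(u)
\end{equation}
on a half cylinder $\Sigma\times[0,\infty)$. Here $m\neq0$, $\M$ is the negative gradient of an analytic functional, and $N_1,N_2$ are nonlinear error terms. Simon \cite{Sim83} proved the uniqueness of limits for these equations. Taking the limit to be zero, one then asks how fast, and from which direction, $u$ approaches it.

\bigskip

The delicate solutions are those which do not decay exponentially. They are governed by an analytic function $f$ on the kernel of the linearization of $\M$. Let $f_p$ be the first non-constant term in the Taylor series of $f$. Under a positivity condition on $f_p$, Adams-Simon \cite{AS88} constructed solutions of \eqref{equ:elliptic} decaying like $t^{-1/(p-2)}$, and Carlotto-Chodosh-Rubinstein \cite{CCR15} did the same for the Yamabe flow. Choi-Hung \cite{CH23} proved a converse. A slowly decaying solution either has the rate and profile of these examples, or decays more slowly still, in which case its direction accumulates only at critical points of $f_p$ on the unit sphere where $f_p=0$. In \cite{CH24} they went on to determine a rate and a unique direction in the second case as well. Carducci-Tortone \cite{CT26} recently found the sharp condition for slow solutions to exist.

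\bigskip

We give a new proof of the main theorem of \cite{CH23}, in both its elliptic and parabolic forms (Theorems \ref{thm:e} and \ref{thm:p} below). The refinement in \cite{CH24}, and the separate results of those papers on exponentially decaying solutions, are neither used nor reproved.

Most of the work in \cite{CH23} goes into the reduction to finite dimensions. The elliptic equation is written as a first order system, with an inner product adapted to four classes of eigenvalues. The Merle-Zaag lemma \cite{MZ98} is applied to this system together with its derivatives, and the resulting error bound is improved step by step through interpolation. The parabolic equation is then handled in parallel. The paper \cite{CH24} also goes through the first order system and treats the two equations separately.

We replace this by one statement about linear equations, Proposition \ref{pro:linear}: the normalized time translates of a slowly decaying solution subconverge to a time-independent element of the kernel. It is proved by blowing up at the maximum of $s\mapsto e^{-\delta|s-t|}\|u(s)\|_{L^2}$ and noticing that, for large $t$, the maximum can only lie at the corner $s=t$. The statement applies to $u'$ just as well as to $u$. Thus $u$ is controlled by its kernel component $x$, and $u'$ is controlled by $x'$. With both facts available, the equation gives
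\[
|mz'+\nabla f(z)|\le C|z|\,|\nabla f(z)|
\]
in a single step, for a curve $z$ asymptotic to $x$. This is stronger than the bound $C|z|^{p-\varepsilon}$ of \cite{CH23}. The finite-dimensional analysis also becomes short after a change of time variable.

\bigskip

Several ingredients come from earlier work. Applying growth estimates to $u'$, in order to make $u''$ negligible, is an idea of Simon \cite{Sim83}. Blowing up at a weighted maximum is a standard device, and limits of normalized translates on a cylinder are used, for example, in \cite{Sim83,KMPS99}. The coordinate $z$, and the control function in Section \ref{sec:gradient}, are taken from \cite{CH23}, whose argument was in turn motivated by \cite{KMP00}. An error of size $|z||\nabla f(z)|$ appears in the construction of solutions in \cite{CT26}. The {\L}ojasiewicz argument with a decaying forcing term is in the spirit of \cite{HT01}. From the literature we use only the Lyapunov-Schmidt reduction (which defines $f$), classical linear elliptic and parabolic theory, Sard's theorem and the finite-dimensional {\L}ojasiewicz inequality.

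\bigskip

Section \ref{sec:prelim} fixes the setting and states the theorems. Section \ref{sec:linear} contains the compactness argument, and Section \ref{sec:reduction} the reduction to finite dimensions. In Section \ref{sec:gradient} we study the reduced flow and finish the proof. The classical facts we rely on are recorded in Appendix \ref{sec:tools}.

\section{Preliminary}\label{sec:prelim}

Our setting is that of \cite{CH23}. Let $\Sigma$ be a closed Riemannian $n$-manifold with a smooth positive measure $d\mu$, and let $\mathbf V\to\Sigma$ be a vector bundle with an inner product and a compatible connection $\nabla$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Sigma;\mathbf V)$. For a time-dependent section $u$, the norms $\|u(t)\|_{C^k}$ and $\|u(t)\|_{H^k}$ involve spatial derivatives only, whereas
\[
\|u\|_{C^k}(t):=\max_{i+j\le k}\ \sup_{\Sigma}|\partial_t^i\nabla^ju(\cdot,t)|.
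\]
We say that $u$ \emph{decays exponentially} if $\|u(t)\|=O(e^{-\varepsilon t})$ for some $\varepsilon>0$. For the solutions considered here, Lemma \ref{lem:interior} shows that any $C^k$ or Sobolev norm would give the same notion.

Consider a functional $\mathcal F(u)=\int_\Sigma F(\omega,u,\nabla u)\,d\mu$. As in \cite{Sim83}, the integrand $F(\omega,y,q)$ is smooth near the zero section, is real analytic in $(y,q)$, and satisfies the Legendre-Hadamard condition
\[
D_q^2F(\omega,0,0)[\eta\otimes\xi,\eta\otimes\xi]\ge c|\eta|^2|\xi|^2,\qquad c>0.
\]
Let $\M$ be the negative $L^2$-gradient of $\mathcal F$, and assume $\M(0)=0$. If $\LL$ denotes the linearization of $\M$ at $0$, then
\begin{equation}\label{equ:quasilinear}
\M(u)=\LL u+\sum_{j=0}^2c_j(\omega,u,\nabla u)\cdot\nabla^ju,\qquad c_j(\omega,0,0)=0,
\end{equation}
with smooth $c_j$. The operator $\LL$ is self-adjoint and strongly elliptic. So it has discrete spectrum and an orthonormal basis of smooth eigensections, $K:=\ker\LL$ is finite-dimensional, and
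\begin{equation}\label{equ:coercive}
\|\phi\|_{H^2}\le C\|\LL\phi\|\qquad\text{for }\phi\in H^2\cap K^\perp.
\end{equation}
We denote by $\Pi$ the orthogonal projection onto $K$, and by $|x|$ the $L^2$ norm of $x\in K$.

Put $D=(\partial_t,\nabla)$ in the elliptic case and $D=\nabla$ in the parabolic case. The error terms are
\begin{equation}\label{equ:N}
N_1(u)=a_1\cdot Du'+a_2\cdot u'+a_3\cdot\M(u),\qquad N_2(u)=b\cdot\M(u),
\end{equation}
where $a_1,a_2,a_3,b$ are smooth functions of $(\omega,u,Du)$ which vanish when $u=0$ and $Du=0$.

\begin{proposition}[Lyapunov-Schmidt reduction, {\cite[\S3.12]{Sim96}, \cite[\S1]{AS88}}]\label{pro:LS}
On a ball about the origin of $K$ there is an analytic map $H$ into $C^{2,1/2}(\Sigma;\mathbf V)\cap K^\perp$, with $H(0)=0$ and $DH(0)=0$, such that the function $f(x):=\mathcal F(x+H(x))$ is analytic and
\[
\M(x+H(x))=-\nabla f(x)\in K.
\]
\end{proposition}

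Here $\nabla f$ is the Euclidean gradient on $K$. Note that $\nabla f(0)=0$ and $\nabla^2f(0)=0$, by \eqref{equ:quasilinear}. If $f$ is not constant, then
\[
f=f(0)+f_p+f_{p+1}+\cdots,\qquad f_p\not\equiv0,\quad p\ge3,
\]
with $f_j$ homogeneous of degree $j$. Let $\mathbf C$ be the set of critical points of the restriction of $f_p$ to the unit sphere of $K$. \emph{For the parabolic equation we set $m=1$ throughout.}

\begin{definition}
The \emph{Adams-Simon non-negativity condition} holds if $m^{-1}f_p(w)\ge0$ for some $w\in\mathbf C$.
\end{definition}

The following are Theorems 2.3 and 2.5 of \cite{CH23}.

\begin{theorem}[slow decay, elliptic case]\label{thm:e}
Let $u$ be a smooth solution of \eqref{equ:elliptic} on $\Sigma\times[0,\infty)$ such that $\|u\|_{C^1}(t)\to0$, and assume that $u$ does not decay exponentially. Then $f$ is not constant, the Adams-Simon non-negativity condition holds, and the limit
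\[
\beta:=\lim_{t\to\infty}t^{1/(p-2)}\|u(t)\|
\]
exists in $(0,\infty]$. Furthermore:
\begin{enumerate}
\item If $\beta<\infty$, then $u(t)/\|u(t)\|$ converges in $C^\infty(\Sigma;\mathbf V)$ to some $w\in\mathbf C$, and
\[
m^{-1}f_p(w)=\frac1{p(p-2)\beta^{p-2}}>0.
\]
\item If $\beta=\infty$, then for every $k$ the $C^k$ distance from $u(t)/\|u(t)\|$ to $\mathbf C\cap\{f_p=0\}$ tends to zero.
\end{enumerate}
\end{theorem}

\begin{theorem}[slow decay, parabolic case]\label{thm:p}
Let $u$ be a smooth solution of \eqref{equ:parabolic} on $\Sigma\times[0,\infty)$ such that $\|u(t)\|_{H^{n+4}}\to0$, and assume that $u$ does not decay exponentially. Then all conclusions of Theorem \ref{thm:e} hold, with $m=1$.
\end{theorem}

\bigskip

We prove the two theorems together. Set $(\kappa,N)=(1,N_1)$ in the elliptic case and $(\kappa,N)=(0,-N_2)$ in the parabolic case. Both equations then read
\begin{equation}\label{equ:main}
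\kappa u''-mu'+\M(u)=N(u).
\end{equation}
Let $P:=\kappa\partial_t^2-m\partial_t+\LL$. By \eqref{equ:quasilinear} and \eqref{equ:N}, a solution with $\|u\|_{C^1}(t)$ small satisfies
\begin{equation}\label{equ:structure}
Pu=\sum_{j=0}^2A_j(\omega,u,Du)\cdot D^ju,\qquad A_j(\omega,0,0)=0,
\end{equation}
with smooth $A_j$, and also
\begin{equation}\label{equ:Nbound}
\|N(u)\|\le C\|u\|_{C^2}(t)\big(\|u'\|_{C^1}(t)+\|\M(u)\|\big).
\end{equation}
These are the only properties of $N$ that we use. From now on, estimates are asserted for large $t$, and the positive constants $C,c$ may depend on the solution.

\section{Slowly decaying solutions to linear equations}\label{sec:linear}

In this section $v$ is a smooth solution on $\Sigma\times[0,\infty)$ of a linear equation
\begin{equation}\label{equ:linear}
Pv=\sum_{j=0}^2B_j(\omega,t)\cdot D^jv,\qquad\text{where }\lim_{t\to\infty}\|B_j\|_{C^k}(t)=0\text{ for all }j,k.
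\end{equation}

\begin{proposition}[slow solutions are almost static]\label{pro:linear}
Suppose that $\|v(t)\|$ is bounded and that $v$ does not decay exponentially. Then $y:=\Pi v$ is non-zero for large $t$, and for every $k$,
\begin{equation}\label{equ:static}
\|v\|_{C^k}(t)\le C_k|y(t)|,\qquad \|v(t)-y(t)\|_{C^k}+|y'(t)|=o(|y(t)|).
\end{equation}
\end{proposition}

Fix $0<\delta<|m|/2$ so small that $\LL$ has no eigenvalue $\lambda$ with $0<|\lambda|\le2|m|\delta$.

\begin{lemma}[Liouville property]\label{lem:Liouville}
If $w$ is smooth on $\Sigma\times\R$, $Pw=0$ and $\|w(t)\|\le e^{\delta|t|}$ for all $t\in\R$, then $w$ is a time-independent element of $K$.
\end{lemma}

\begin{proof}
Let $\LL\varphi=\lambda\varphi$. Then $\xi=\langle w,\varphi\rangle$ solves $\kappa\xi''-m\xi'+\lambda\xi=0$. Every non-zero root $\gamma$ of $\kappa\gamma^2-m\gamma+\lambda$ has $|\operatorname{Re}\gamma|>\delta$. Indeed, a non-real root has real part $m/2$, while a real root with $0<|\gamma|\le\delta$ would make $\lambda=\gamma(m-\kappa\gamma)$ satisfy $0<|\lambda|\le2|m|\delta$. Since $\xi=O(e^{\delta|t|})$ both as $t\to+\infty$ and as $t\to-\infty$, no such root contributes to $\xi$. Zero is a root only if $\lambda=0$, and it is then simple because $m\ne0$. Hence $\xi=0$ if $\lambda\ne0$, and $\xi$ is constant if $\lambda=0$.
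\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:linear}]
Take any sequence $t_i\to\infty$. As $\|v\|$ is bounded and not identically zero, the function
\begin{equation}\label{equ:weight}
s\longmapsto e^{-\delta|s-t_i|}\|v(s)\|,\qquad s\ge0,
\end{equation}
attains a positive maximum at some point $s_i$. By the triangle inequality,
\begin{equation}\label{equ:max}
\|v(s)\|\le e^{\delta(|s-t_i|-|s_i-t_i|)}\|v(s_i)\|\le e^{\delta|s-s_i|}\|v(s_i)\|\qquad\text{for all }s\ge0.
\end{equation}
For $s\le t_i$ the first inequality gives $e^{\delta s}\|v(s)\|\le e^{\delta s_i}\|v(s_i)\|$. By assumption $e^{\delta s}\|v(s)\|$ is unbounded, so $s_i\to\infty$.

Set $v_i(t)=v(s_i+t)/\|v(s_i)\|$. By \eqref{equ:max}, $\|v_i(t)\|\le e^{\delta|t|}$ for $t\ge-s_i$. By the interior estimates (Lemma \ref{lem:interior}), a subsequence converges in $C^\infty_{\rm loc}(\Sigma\times\R)$ to a solution $w$ of $Pw=0$ with $\|w(0)\|=1$ and $\|w(t)\|\le e^{\delta|t|}$. Lemma \ref{lem:Liouville} shows that $w$ is a time-independent unit vector of $K$. In particular,
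\[
\frac{d}{ds}\Big|_{s=s_i}\log\|v(s)\|=\langle v_i(0),v_i'(0)\rangle\longrightarrow0 .
\]
But if $s_i\ne t_i$, then \eqref{equ:weight} is differentiable at its maximum, and this derivative equals $\pm\delta$. Therefore $s_i=t_i$ for all large $i$ in the subsequence.

We have shown that every sequence $t_i\to\infty$ has a subsequence along which $v(t_i)\ne0$ and $v(t_i+\cdot)/\|v(t_i)\|$ converges in $C^\infty_{\rm loc}$ to a time-independent unit vector $w\in K$. Then $y(t_i+\cdot)/\|v(t_i)\|$ converges in $C^\infty_{\rm loc}$ to $\Pi w=w$ as well. Since $\|w\|_{C^k}$ is bounded on the unit sphere of $K$, the assertions hold along this subsequence. As $t_i$ was arbitrary, they hold as $t\to\infty$.
\end{proof}

\section{Slowly decaying solutions to nonlinear equations}\label{sec:reduction}

Let $u$ be as in Theorem \ref{thm:e} or Theorem \ref{thm:p}, and define two curves in $K$ by
\[
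x:=\Pi u,\qquad z:=x-\frac{\kappa}{m}x'.
\]

\begin{proposition}[reduction to a gradient flow]\label{pro:reduction}
We have $z(t)\to0$. For large $t$, both $z(t)$ and $\nabla f(z(t))$ are non-zero, and
\begin{align}
\|u(t)-z(t)\|_{C^k}&=o(|z(t)|)\quad\text{for every }k,\label{equ:uz}\\
|mz'+\nabla f(z)|&\le C|z|\,|\nabla f(z)|.\label{equ:zflow}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: $x$ controls $u$, and $x'$ controls $u'$.}
By Lemma \ref{lem:regularity}, $\|u\|_{C^k}(t)\to0$ for all $k$. After a translation in time, \eqref{equ:structure} holds for $t\ge0$ and is an equation of the form \eqref{equ:linear} for $u$. Differentiating it in $t$ gives
\[
Pu'=\sum_{j=0}^2A_j\cdot D^ju'+\sum_{j=0}^2\big(\partial_uA_j\cdot u'+\partial_{Du}A_j\cdot Du'\big)\cdot D^ju .
\]
This is an equation of the form \eqref{equ:linear} for $u'$, since every coefficient contains a factor $A_j$ or $D^ju$. Moreover $u'$ does not decay exponentially, for otherwise $u(t)=-\int_t^\infty u'$ would. So Proposition \ref{pro:linear} applies to both $u$ and $u'$. It shows that $x\ne0$ and $x'\ne0$ for large $t$, that $\|u(t)-x(t)\|_{C^k}=o(|x|)$, and that
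\begin{equation}\label{equ:twice}
\|u\|_{C^2}(t)\le C|x|,\qquad\|u'\|_{C^1}(t)\le C|x'|,\qquad|x'|=o(|x|),\qquad|x''|=o(|x'|).
\end{equation}
In particular,
\begin{equation}\label{equ:zx}
z=x+o(|x|),\qquad z'=x'+o(|x'|).
\end{equation}
Thus $z\to0$, both $z$ and $z'$ are eventually non-zero, and \eqref{equ:uz} holds.

By \eqref{equ:main} and \eqref{equ:twice}, $\|\M(u)\|\le C|x'|+\|N(u)\|$. By \eqref{equ:Nbound} and \eqref{equ:twice}, $\|N(u)\|\le C|x|(|x'|+\|\M(u)\|)$. Since $x\to0$, it follows that
\begin{equation}\label{equ:MN}
\|\M(u)\|\le C|x'|,\qquad\|N(u)\|\le C|x||x'|.
\end{equation}

\textbf{Step 2: an estimate at fixed time.}
Let $\phi:=u-x-H(x)\in K^\perp$. By Proposition \ref{pro:LS},
\begin{equation}\label{equ:R}
\M(u)+\nabla f(x)=\M(u)-\M(u-\phi)=\LL\phi+R,\qquad R:=\int_0^1\big(\LL_{u-s\phi}-\LL\big)\phi\,ds,
\end{equation}
where $\LL_\psi$ is the linearization of $\M$ at $\psi$. By \eqref{equ:quasilinear}, $\LL_\psi-\LL$ is a second order operator whose coefficients are $O(\|\psi\|_{C^2})$. Both $u$ and $x+H(x)$ are $O(|x|)$ in $C^2(\Sigma;\mathbf V)$, so
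\[
\|R\|\le C|x|\,\|\phi\|_{H^2}.
\]
Recall that $\nabla f(x)\in K$ and $\LL\phi\in K^\perp$. The $K^\perp$-component of \eqref{equ:R}, together with \eqref{equ:coercive} and \eqref{equ:MN}, gives
\[
\|\phi\|_{H^2}\le C\|\LL\phi\|\le C|x'|+C|x|\,\|\phi\|_{H^2}.
\]
Hence $\|\phi\|_{H^2}\le C|x'|$. The $K$-component of \eqref{equ:R} now gives
\begin{equation}\label{equ:PiM}
|\Pi\M(u)+\nabla f(x)|=|\Pi R|\le C|x||x'|.
\end{equation}

\textbf{Step 3: projecting the equation.}
Apply $\Pi$ to \eqref{equ:main} and use \eqref{equ:MN} and \eqref{equ:PiM}:
\[
mz'=mx'-\kappa x''=\Pi\M(u)-\Pi N(u)=-\nabla f(x)+O(|x||x'|).
\]
Since $\nabla^2f(0)=0$ and $|z-x|\le C|x'|$, we also have $\nabla f(z)-\nabla f(x)=O(|x||x'|)$. In view of \eqref{equ:zx},
\[
|mz'+\nabla f(z)|\le C|z||z'|.
\]
As $z\to0$, this implies $0<|z'|\le C|\nabla f(z)|$, and \eqref{equ:zflow} follows.
\end{proof}

\section{Gradient flow}\label{sec:gradient}

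Let $g$ be a homogeneous polynomial of degree $p\ge3$ on a Euclidean space. We write $\hat g$ for its restriction to the unit sphere, and $\nabla\hat g$ for the gradient of $\hat g$ on the sphere.

\begin{theorem}\label{thm:flow}
Let $z(t)\neq0$ be a $C^1$ curve such that $z(t)\to0$ as $t\to\infty$ and
\begin{equation}\label{equ:flow}
z'=-\nabla g(z)+O(|z|^p).
\end{equation}
Put $r=|z|$ and $\theta=z/|z|$. Then there is $\alpha\ge0$ with the following properties.
\begin{enumerate}
\item Every limit point of $\theta(t)$ is a critical point of $\hat g$ with critical value $\alpha$.
\item $r^{2-p}/t\to p(p-2)\alpha$.
\item If $\alpha>0$, then $\theta(t)$ converges.
\end{enumerate}
\end{theorem}

The main theorems follow at once.

\begin{proof}[Proof of Theorems \ref{thm:e} and \ref{thm:p}]
By Proposition \ref{pro:reduction}, $\nabla f(z)\ne0$, so $f$ is not constant. Since $\nabla f(z)=\nabla f_p(z)+O(|z|^p)$, the estimate \eqref{equ:zflow} implies \eqref{equ:flow} with $g=m^{-1}f_p$. By \eqref{equ:uz},
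\[
\frac{\|u(t)\|}{r(t)}\to1,\qquad\Big\|\frac{u(t)}{\|u(t)\|}-\theta(t)\Big\|_{C^k}\to0\quad\text{for every }k.
\]
Now apply Theorem \ref{thm:flow}, recalling that all norms on $K$ are equivalent. By (1), any limit point $w$ of $\theta$ lies in $\mathbf C$ and has $m^{-1}f_p(w)=\alpha\ge0$. This is the non-negativity condition. By (2), the limit $\beta$ exists and equals $(p(p-2)\alpha)^{-1/(p-2)}\in(0,\infty]$. If $\alpha>0$, then (3) gives the first alternative. If $\alpha=0$, then (1) and the compactness of the sphere give the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Introduce a new time $\tau$ by $d\tau=r^{p-2}dt$, and let a dot denote $d/d\tau$. Since $\nabla g(z)=r^{p-1}\big(p\hat g(\theta)\theta+\nabla\hat g(\theta)\big)$, equation \eqref{equ:flow} becomes
\begin{equation}\label{equ:polar}
\dot r=-r\big(p\hat g(\theta)+O(r)\big),\qquad\dot\theta=-\nabla\hat g(\theta)+O(r).
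\end{equation}
As $\dot r/r$ is bounded and $r\to0$, we have $\tau\to\infty$. Writing $h:=|\nabla\hat g(\theta)|$, we get
\begin{equation}\label{equ:energy}
\frac{d}{d\tau}\hat g(\theta)=-h^2+O(rh).
\end{equation}

(1) Suppose that $\hat g(\theta)$ does not converge. By Sard's theorem, $\hat g$ has a regular value $a$ strictly between the lower and upper limits of $\hat g(\theta)$. On the compact set $\{\hat g=a\}$, $|\nabla\hat g|$ has a positive lower bound. So for large $\tau$ the derivative \eqref{equ:energy} is negative whenever $\hat g(\theta)=a$. Then $\hat g(\theta)$ cannot cross $a$ upwards, a contradiction. Hence $\hat g(\theta)$ has a limit $\alpha$.

Integrating \eqref{equ:energy} now shows that $\int_\tau^{\tau+1}h^2\to0$. Since $\dot\theta$ is bounded, $h$ is uniformly Lipschitz in $\tau$, and therefore $h\to0$. This proves (1).

(2) In the original time, $(r^{2-p})'=(p-2)\big(p\hat g(\theta)+O(r)\big)\to p(p-2)\alpha$. Integration gives (2). It also shows that $\alpha\ge0$, because $r^{2-p}>0$.

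(3) Let $\alpha>0$ and $E:=\hat g(\theta)-\alpha+r$. By \eqref{equ:polar}, \eqref{equ:energy} and $h\to0$,
\[
\dot E=-h^2-\big(p\alpha+o(1)\big)r\le-c\,(h+\sqrt r)^2 .
\]
Thus $E$ eventually decreases strictly to its limit $0$, and so $E>0$. Cover the compact set $\{\hat g=\alpha\}$ by finitely many neighborhoods on which the {\L}ojasiewicz inequality (Lemma \ref{lem:Loj}) holds. We obtain $\nu\in(0,\frac12]$ such that $|\hat g(\theta)-\alpha|^{1-\nu}\le Ch$ for large $\tau$. Consequently
\[
E^{1-\nu}\le|\hat g(\theta)-\alpha|^{1-\nu}+r^{1-\nu}\le C(h+\sqrt r),
\]
and by \eqref{equ:polar},
\[
|\dot\theta|\le C(h+\sqrt r)\le-C\,\frac{\dot E}{E^{1-\nu}}=-\frac C\nu\,\frac{d}{d\tau}E^\nu .
\]
The right-hand side is integrable at infinity. So $\theta$ has finite length, and it converges.
\end{proof}

\appendix
\section{Tools}\label{sec:tools}

The first lemma is the classical interior estimate for linear systems. It applies because, for large $t$, the system \eqref{equ:linear} is uniformly strongly elliptic in $(\omega,t)$ if $\kappa=1$, is uniformly strongly parabolic if $\kappa=0$, and has coefficients bounded in every $C^k$. See \cite[Chapter 6]{Mor66} and \cite[Chapter 9]{Fri64}.

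\begin{lemma}[interior estimates]\label{lem:interior}
Let $v$ be a smooth solution of \eqref{equ:linear}. For every $k$ there is $C_k$ such that, for all large $t$,
\[
\|v\|_{C^k}(t)\le C_k\sup_{|s-t|\le1}\|v(s)\|.
\]
\end{lemma}

The second is the usual bootstrap for quasilinear systems; compare \cite[\S1]{Sim83}.

\begin{lemma}[regularity]\label{lem:regularity}
Under the hypotheses of Theorem \ref{thm:e} or Theorem \ref{thm:p}, $\|u\|_{C^k}(t)\to0$ for every $k$.
\end{lemma}

\begin{proof}
Regard \eqref{equ:structure} as a linear system for $u$, whose coefficients $A_j(\omega,u,Du)$ tend to zero uniformly. We first check that they are uniformly H\"older continuous for large $t$.

In the elliptic case, the interior $W^{2,q}$ estimate for $P$ persists under uniformly small changes of the coefficients. Taking $q=2(n+1)$ bounds $u$ in $C^{1,1/2}(\Sigma\times[t,t+1])$, independently of $t$. In the parabolic case, $u(t)\to0$ in $C^3$ by the Sobolev embedding, and the equation then bounds $u'(t)$ in $C^1$. So $u$ and $\nabla u$ are uniformly Lipschitz in $(\omega,t)$.

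In both cases the interior Schauder estimates now apply. They give $u$ one more derivative than is needed to form the coefficients, so they can be repeated to any order. At each stage they bound a higher norm of $u$ near time $t$ by a constant times $\sup_{|s-t|\le1}\|u(s)\|_{C^0}$, which tends to zero.
\end{proof}

\begin{lemma}[{\L}ojasiewicz inequality, \cite{Loj65}]\label{lem:Loj}
Let $G$ be a real analytic function near a point $\theta_0$ of a finite-dimensional analytic Riemannian manifold. Then there are $\nu\in(0,\frac12]$ and $C>0$ such that $|G-G(\theta_0)|^{1-\nu}\le C|\nabla G|$ in a neighborhood of $\theta_0$.
\end{lemma}

\end{document}
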